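\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathcal R}
\newcommand{\Neu}{\mathcal N}
\newcommand{\ER}{\mathcal E_{\R}}
\newcommand{\Es}{\mathcal E_{\mathtt s}}
\newcommand{\Slm}{\mathcal S_{\lambda\mu}}
\newcommand{\lms}{\lambda\mu_{\mathtt s}}
\newcommand{\fv}{\mathtt{fv}}
\newcommand{\fn}{\mathtt{fn}}
\newcommand{\cl}{\mathtt{cl}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}
\newcommand{\co}{\rightsquigarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\rp}[2]{\{#1/\!\!/#2\}}
\newcommand{\er}[3]{\langle #1/\!\!/#2.#3\rangle}
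\newcommand{\rul}[3]{\dfrac{#2}{#3}\,(#1)}

\title[Exact Types for Classical Natural Deduction]{Exact Types for Strong Normalization in Classical Natural Deduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kesner and Vial characterized strong normalization in the $\lambda\mu$-calculus by a type system that bounds reduction lengths, and later obtained exact bounds for the rules $\beta$ and $\mu$. We obtain exact bounds for $\beta$ and $\mu$ together with any choice among Parigot's other rules: the symmetric rule $\mu'$, which destroys confluence, and the simplification rules $\rho$ and $\theta$. In each of these eight calculi, an object is typable if and only if it is strongly normalizing, and the least bound carried by its types is the length of its longest reduction sequence.

We then prove the same result for the small-step calculus $\lms$, counting every step, including linear substitutions, linear replacements and erasures. No reducibility argument is used.
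\end{abstract}

\maketitle

\section{Introduction}

Parigot's $\lambda\mu$-calculus~\cite{Par92} extends the correspondence between proofs and programs to classical natural deduction. Its basic rules are $\beta$ and $\mu$, the latter allowing a control operator to capture its argument. Parigot considered three further rules~\cite{Par92,Par93}. The symmetric rule $\mu'$ allows a control operator to capture the function applied to it, while $\rho$ and $\theta$ remove redundant control operators. They serve to recover a unique representation of data, at the price of confluence.

\medskip\noindent{\bf From upper bounds to exact bounds:}
Intersection types characterize termination, and their non-idempotent variants also measure it~\cite{Car18}. For the $\lambda$-calculus, they give the exact length of the longest reduction sequence~\cite{BL13,AGK18}. For the rules $\beta$ and $\mu$, Kesner and Vial~\cite{KV20a} proved that an object is strongly normalizing iff it is typable in their system $\Slm$, and that the size of a derivation bounds all reduction lengths. They extended the characterization to a small-step calculus $\lms$, and left exact bounds open. Their subsequent paper~\cite{KV20b}, the closest to ours, gives exact measures for head, leftmost and maximal $\beta\mu$-evaluation.

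\medskip\noindent{\bf The case of the symmetric calculus:}
These exact results follow one deterministic strategy, known to be maximal. The property behind that strategy fails in the presence of $\mu'$. Indeed, David and Nour~\cite{DN05b} showed that $(\lambda x.t)u$ may diverge although $u$ and $t\{x/u\}$ are strongly normalizing. A typing must then account for several incompatible computations, and take the maximum of their lengths rather than the sum. Rule $\theta$ adds a second difficulty: whether it applies depends on the names that the chosen computation has erased.

\medskip\noindent{\bf Related works:}
David and Nour proved standardization for the symmetric calculus~\cite{DN05b}, and gave an arithmetical proof of strong normalization for its simply typed terms~\cite{DN05a}. Batty\'anyi and Nour~\cite{BN18} gave upper bounds for simply typed $\beta\mu\rho\theta$-reduction. These three papers use a more liberal syntax than Parigot's. Intersection types for strong normalization, without bounds, appear in~\cite{BBL18} for $\beta\mu$-reduction and in~\cite{DGL08} for the Curien--Herbelin calculus. For substitutions at a distance, exact bounds for linear head evaluation are given in~\cite{AGK18}.

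Several of our ingredients are borrowed. Interpreting terms so as to compute their longest reduction is due to de Vrijer~\cite{Vri87}, for the simply typed $\lambda$-calculus. Costs occur inside idempotent intersection types in~\cite{GTV24}. Names are typed by sequences of intersections in~\cite{BBL18}. The distinction between consumed and persistent abstractions comes from~\cite{AGK18,KV20b}.

\medskip\noindent{\bf Contributions:}
For every set of rules $\R$ with $\{\beta,\mu\}\subseteq\R\subseteq\{\beta,\mu,\mu',\rho,\theta\}$, we define a syntax directed system $\ER$ whose base types carry bounds. Theorem~\ref{t:main} states that typability coincides with strong $\R$-normalization, and that the least derivable bound is the length of the longest $\R$-reduction sequence. The case $\R=\{\beta,\mu\}$ gives another exact form of the main theorem of~\cite{KV20a}. To our knowledge, exactness is new in the other seven cases, and even the characterization is new in the four cases containing $\mu'$. The main device is a second arrow, by which an argument declares what it expects from the function applied to it.

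Theorem~\ref{t:small} gives the corresponding exact result for unrestricted reduction in $\lms$. We also show that the derivations of $\Slm$ cannot yield exact bounds under any local reweighting (Proposition~\ref{p:nogo}). Our intersections are idempotent, since the counting takes place in the types. As in~\cite{AGK18,KV20b}, the bounds are read from final judgments of a prescribed form.

\section{The $\lambda\mu$-Calculi}\label{s:calculi}

For a reduction system $\R$, we write $\eta_\R(o)\in\mathbb N\cup\{\infty\}$ for the supremum of the lengths of the reduction sequences from $o$. All our systems are finitely branching. Thus $o$ is strongly normalizing, written $o\in\mathcal{SN}(\R)$, iff $\eta_\R(o)<\infty$.

\subsection{Syntax}
We use {\bf variables} $x,y,z,\dots$ and {\bf names} $\al,\ga,\delta,\dots$, and take the names to be the natural numbers. An {\bf object} $o$ is a term or a command:
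\[
(\textbf{terms})\quad t,u,s::=x\mid\lambda x.t\mid tu\mid\mu\al.c
\qquad\qquad(\textbf{commands})\quad c::=[\al]t .
\]
The free variables and free names of $o$ are $\fv(o)$ and $\fn(o)$. Objects are identified up to renaming of bound symbols, and all operations avoid capture. We write $o\{x/u\}$ for the {\bf substitution} of $u$ for $x$, and $o\{\al/\ga\}$ for the {\bf renaming} of $\al$ into $\ga$.

Fix $\R$ with $\{\beta,\mu\}\subseteq\R\subseteq\{\beta,\mu,\mu',\rho,\theta\}$. A {\bf frame} $F$ is a context $\Box u$ or, only when $\mu'\in\R$, a context $u\Box$. We call $u$ the term of $F$. For $\al\notin\fn(F)$, the {\bf replacement} $o\rp{\al}{F}$ commutes with all constructors, except that
\[([\al]t)\rp{\al}{F}=[\al]F[t\rp{\al}{F}].\]

\subsection{Operational Semantics}
The relation $\to$ is the contextual closure of those of the following rules that belong to $\R$:
\[
\begin{array}{rcl@{\qquad}rcl}
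(\lambda x.t)u&\mapsto_\beta&t\{x/u\}&[\ga]\mu\al.c&\mapsto_\rho&c\{\al/\ga\}\\
(\mu\al.c)u&\mapsto_\mu&\mu\al.c\rp{\al}{\Box u}&\mu\al.[\al]t&\mapsto_\theta&t\quad\text{if }\al\notin\fn(t)\\
u(\mu\al.c)&\mapsto_{\mu'}&\mu\al.c\rp{\al}{u\Box}
\end{array}
\]
Thus $F[\mu\al.c]\to\mu\al.c\rp{\al}{F}$ for every frame $F$.

\begin{lem}[Stability]\label{l:stab}\leavevmode
\begin{enumerate}
\item If $o\to o'$, then $\fv(o')\subseteq\fv(o)$ and $\fn(o')\subseteq\fn(o)$. Moreover $o\{x/u\}\to o'\{x/u\}$, $o\{\al/\ga\}\to o'\{\al/\ga\}$ and $o\rp{\al}{F}\to^+o'\rp{\al}{F}$.
\item If $u\to u'$ and $x\in\fv(o)$, then $o\{x/u\}\to^+o\{x/u'\}$. If $F'$ results from a step in the term of $F$ and $\al\in\fn(o)$, then $o\rp{\al}{F}\to^+o\rp{\al}{F'}$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on $o$. The three operations map a redex and its reduct to a redex and its reduct, except for replacement on a $\rho$-redex $[\al]\mu\delta.c$. In that case,
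\[
[\al]F[\mu\delta.c\rp{\al}{F}]\to[\al]\mu\delta.c\rp{\al}{F}\rp{\delta}{F}\to_\rho c\{\delta/\al\}\rp{\al}{F}.\qedhere
\]
\end{proof}

\begin{exa}
Rule $\mu'$ changes the set of strongly normalizing objects, as the following variant of an example of~\cite{DN05b} shows. Let
\[D=\lambda y.yy,\quad A=\lambda y.yzD,\quad B=\lambda y.D,\quad M=\lambda x.z(xA)(xB),\quad P=\mu\al.[\al]\lambda y.\mu\delta.[\al]y.\]
The longest $\beta\mu$-reduction of $MP$ has 8 steps, and evaluates $AA$ and $BB$. But $MP\to_{\mu'}\mu\al.[\al]M(\lambda y.\mu\delta.[\al]My)$. This term has a reduct containing $MA$, hence one containing $AB$, and $AB\to^*DD$.
\end{exa}

\section{Exact Type Systems for the $\lambda\mu$-Calculi}\label{s:types}

\subsection{Types}
A {\bf budget} is a function $p$ from sets of names to $\mathbb N\cup\{-\infty\}$ such that $p(\emptyset)\in\mathbb N$, and such that $p(S)$ only depends on the intersection of $S$ with some fixed finite set. Intuitively, $p(S)$ bounds the reductions whose result has no free name in $S$, so that $p(\emptyset)$ bounds all reductions. Budgets are added and ordered pointwise, and natural numbers are seen as constant budgets.

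An {\bf anchor} $b$ is a name or the symbol $\bullet$. A {\bf level} $d$ is a natural number, to be thought of as the most recently bound name. We define $(p\setminus\al)(S)=p(S\setminus\{\al\})$, $\cl^d_\bullet(p)=p$, and
\[
\cl^d_\ga(p)(S)=\begin{cases}
-\infty&\text{if }\ga\in S,\\
\max\bigl(p(S),\,1+p(S\cup\{d\})\bigr)&\text{if }\ga\notin S,\ \ga=d\text{ and }\theta\in\R,\\
p(S)&\text{otherwise.}
\end{cases}
\]
The operation $\cl^d_\ga$ describes the prefix $[\ga]$. Its second line grants a $\theta$-step to the computations that remove every other occurrence of $d$. These operations are monotone, and they never decrease the value at $\emptyset$.

Types are given by the following grammar, where $I$ and $J$ range over finite sets of types:
\[
(\textbf{base types})\quad\kappa::=(d,b,p)\qquad\qquad(\textbf{types})\quad\sigma::=\kappa\mid I\To\sigma\mid I\co\sigma .
\]
{\bf Command types} are pairs $(d,p)$. Names occurring in types are mere labels, which are never bound or renamed.

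The type $I\To\sigma$ describes a term acting on an argument that has the types in $I$. The type $I\co\sigma$ describes a term acting on a function that has the types in $I$. The two arrows resemble the two implications of Lambek~\cite{Lam58}, but a symmetric application requires both. For arbitrary sets of types $X$ and $Y$, let $X\cdot Y$ be the set of types $\sigma$ such that
\begin{itemize}
\item $(J\To\sigma)\in X$ for some $J\subseteq Y$, and
\item if $\mu'\in\R$, also $(I\co\sigma)\in Y$ for some $I\subseteq X$.
\end{itemize}

A {\bf stack type} $\pi$ is a list of entries $(X\To)$ or $(X\co)$, where $X$ is any set of types. Its length is $|\pi|$, and the empty list is $\eps$. It is {\bf finite} if all its sets are finite. Every type is uniquely written $\pi\kappa$ with $\pi$ finite. We write $\pi\subseteq\pi'$ if the two lists have the same length and the same arrows, and their sets are included componentwise. Stack types act on sets of types by
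\[
\eps[Y]=Y,\qquad((X\To)\pi)[Y]=\pi[Y\cdot X],\qquad((X\co)\pi)[Y]=\pi[X\cdot Y].
\]

Let $B_d(X)=\{p\mid(d,\bullet,p)\in X\}$. If the sets of $\pi$ are $X_1,\dots,X_k$, let $B_d(\pi)$ be the set of sums $p_1+\dots+p_k$ with $p_i\in B_d(X_i)$, so that $B_d(\eps)=\{0\}$. The {\bf neutral types} are those of a term that interacts with none of its neighbours and pays for all of them:
\[
\Neu=\{\pi(d,b,p)\mid p\ge\cl^d_b(r)\text{ for some }r\in B_d(\pi)\}.
\]

\subsection{System $\ER$}
A {\bf variable assignment} $\G$ maps each variable to a set of types. A {\bf name assignment} $\D$ maps each name to a pair $(\pi,\ga)$. The notations $\G,x{:}X$ and $\D,\al{:}(\pi,\ga)$ denote updates. The {\bf default assignments} are $\G_0(x)=\Neu$ and $\D_0(\al)=(\eps,\al)$. Infinite sets are only a convenience, since a derivation uses finitely many of their elements.

The rules appear in Figure~\ref{f:ER}. There, $\G\Vdash t:I\mid\D$ abbreviates the premises $\G\vdash t:\sigma\mid\D$ for all $\sigma\in I$. The number $g$ is a {\bf fee} for erased terms:
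\begin{itemize}
\item In $(\lambda)$, $g=0$ if $x\in\fv(t)$, and otherwise $g=r(\emptyset)$ for some $r\in B_d(I)$.
\item In $(\mu_\rho)$ and $(\mu)$, $g=0$ if $\al\in\fn(c)$, and otherwise $g=r(\emptyset)$ for some $r\in B_d(\pi)$.
\end{itemize}

\begin{figure}[ht]
\small
\begin{gather*}
\rul{\mathtt{ax}}{\pi\kappa\in\G(x)\qquad\pi\subseteq\pi'}{\G\vdash x:\pi'\kappa\mid\D}
\qquad
\rul{@}{\G\Vdash t:I\mid\D\qquad\G\Vdash u:J\mid\D\qquad\sigma\in I\cdot J}{\G\vdash tu:\sigma\mid\D}\\[2ex]
\rul{\lambda}{\G,x{:}I\vdash t:\pi(d,b,q)\mid\D\qquad p\ge1+q+g}{\G\vdash\lambda x.t:I\To\pi(d,b,p)\mid\D}\\[2ex]
\rul{\lambda_\bullet}{\G,x{:}\Neu\vdash t:(d,\bullet,q)\mid\D\qquad r\in B_d(\pi)\qquad p\ge\cl^d_b(q+r)}{\G\vdash\lambda x.t:\pi(d,b,p)\mid\D}
\quad\text{if $\pi$ does not begin with $\To$}\\[2ex]
\rul{\#}{\G\Vdash t:I\mid\D\qquad\D(\al)=(\pi,\ga)\qquad(d,\ga,p)\in\pi[I]}{\G\vdash[\al]t:(d,p)\mid\D}\\[2ex]
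\rul{\mu_\rho}{\G\vdash c:(d,q)\mid\D,\al{:}(\pi,\ga)\qquad p\ge|\pi|+1+q+g}{\G\vdash\mu\al.c:\pi(d,\ga,p)\mid\D}
\quad\text{if }\rho\in\R\\[2ex]
\rul{\mu}{\G\vdash c:(d{+}1,q)\mid\D,\al{:}(\pi,d{+}1)\qquad p\ge|\pi|+\cl^d_b(q\setminus(d{+}1))+g}{\G\vdash\mu\al.c:\pi(d,b,p)\mid\D}
\quad\text{if $b=\bullet$ or $\rho\notin\R$}
\end{gather*}
\caption{System $\ER$}\label{f:ER}
\end{figure}

A term $t$ {\bf has budget $p$ at level $d$} if $\G_0\vdash t:(d,\bullet,p)\mid\D_0$ is derivable. For a command $c$, the corresponding judgment is $\G_0\vdash c:(d,p)\mid\D_0$.

\subsection{Discussion}
Levels and non-constant budgets only serve for $\theta$, and anchors only for $\rho$ and $\theta$. When $\R\subseteq\{\beta,\mu,\mu'\}$, the reader may take base types and command types to be natural numbers, and read $\cl^d_b$ and $\setminus$ as the identity. The judgment $t:n$ then says that every reduction from $t$ has at most $n$ steps.

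\begin{exa}
Let $\R=\{\beta,\mu,\mu'\}$ and $u=\mu\al.[\al]y$. The term $\lambda x.x$ has the types in $J=\{0,\{0\}\To1\}$, and $y$ has the neutral types in $Y=\{0,\{0\}\co1\}$. Since $1\in J\cdot Y$, the command $[\al]y$ has type $1$ when $\al$ has the stack type $(J\co)$. Hence $u:J\co2$. We also have $\lambda x.x:\{1\}\To2$ and $u:1$, so that $(\lambda x.x)u:2$. The bound is attained by $(\lambda x.x)u\to_{\mu'}\mu\al.[\al](\lambda x.x)y\to_\beta u$.
\end{exa}

Note that rule $(\#)$ uses the full operation $X\cdot Y$ at each entry of $\pi$. The reason is that a captured frame is copied into new applications, in each of which either side may act.

\section{Typing Properties}\label{s:properties}

Let $\sem{o}_{\G;\D}$ be the set of types derivable for $o$ under $\G$ and $\D$. We omit the assignments when they are clear.

\begin{lem}[Continuity]\label{l:cont}\leavevmode
\begin{enumerate}
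\item $\sem{o}_{\G;\D}$ only depends on the values of $\G$ on $\fv(o)$ and of $\D$ on $\fn(o)$.
\item $\sem{o}_{\G;\D}$ is monotone in the sets occurring in $\G$ and $\D$, and each of its elements is already obtained from finite subsets of these sets.
\item $\sem{tu}=\sem t\cdot\sem u$. If $\D(\al)=(\pi,\ga)$, then $\sem{[\al]t}=\{(d,p)\mid(d,\ga,p)\in\pi[\sem t]\}$.
\item If $\pi\kappa\in\sem t$ and $\pi\subseteq\pi'$ with $\pi'$ finite, then $\pi'\kappa\in\sem t$.
\end{enumerate}
\end{lem}

\begin{proof}
The operations $X\cdot Y$, $\pi[Y]$ and $B_d$ are monotone, and each element of their result comes from finite subsets of their arguments. This gives (3), and also (1) and (2) by induction on derivations.

We prove (4) by induction on $t$. It is built into $(\mathtt{ax})$. For an application, apply the i.h.\ to the witnesses $J\To\pi\kappa$ and $I\co\pi\kappa$, and use (3). For $(\lambda)$, use (2) on the first entry and the i.h.\ on the others. For $(\mu)$ and $(\mu_\rho)$, use (2). The conditions involving $B_d$, including that of $(\lambda_\bullet)$, are preserved by monotonicity.
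\end{proof}

The next lemma consists of equalities, so it serves both forward and backward along reduction.

\begin{lem}[Substitution, Renaming and Replacement]\label{l:subst}
Let $\sem{\Box u}=(\sem u\To)$ and $\sem{u\Box}=(\sem u\co)$, where $\sem u=\sem u_{\G;\D}$. Then
\begin{enumerate}
\item $\sem{o\{x/u\}}_{\G;\D}=\sem o_{\G,x:\sem u;\D}$,
\item $\sem{o\{\al/\ga\}}_{\G;\D}=\sem o_{\G;\D,\al:\D(\ga)}$,
\item $\sem{o\rp{\al}{F}}_{\G;\D,\al:(\pi,\ga)}=\sem o_{\G;\D,\al:(\sem F\pi,\ga)}$ if $\al\notin\fn(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on $o$, with the bound symbols of $o$ chosen fresh. The operations do not change whether such a symbol occurs, so the fees are subject to the same conditions on both sides. By Lemma~\ref{l:cont}(1), crossing a binder changes neither $\sem u$ nor $\sem F$. Every case thus follows from the i.h., except the following two.

In (1) with $o=x$, the right-hand side is the closure of $\sem u$ under enlargement of stack types. This is $\sem u$ by Lemma~\ref{l:cont}(4).

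In (3) with $o=[\al]t$, let $t'=t\rp{\al}{F}$. Lemma~\ref{l:cont}(3) gives $\pi[\sem{F[t']}]=(\sem F\pi)[\sem{t'}]$, and we conclude by the i.h.\ for $t$.
\end{proof}

\section{Strongly Normalizing $\lambda\mu$-Objects}\label{s:sn}

We establish seven equations for the lengths of longest reductions. We then show that derivable budgets obey the same equations, and that these have only one solution.

\subsection{Longest reductions}
A {\bf stack} $E=F_1\cdots F_k$ is a list of frames, and $E[t]=F_k[\dots F_1[t]\dots]$. A {\bf state} is a triple $K=\st{b,E,t}$, whose {\bf focus} is $t$. Its underlying object $\overline K$ is $E[t]$ if $b=\bullet$, and $[b]E[t]$ otherwise. We identify a term $t$ with $\st{\bullet,\eps,t}$, and a command $[\ga]t$ with $\st{\ga,\eps,t}$.

A step from a state is either {\bf internal}, i.e.\ a step in the focus or in the term of a frame, or one of the following {\bf principal} steps:
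\begin{gather*}
\st{b,(\Box u)E,\lambda x.t}\to\st{b,E,t\{x/u\}},\qquad
\st{b,FE,\mu\al.c}\to\st{b,E,\mu\al.c\rp{\al}{F}},\\
\st{\ga,\eps,\mu\al.c}\to c\{\al/\ga\}\quad\text{if }\rho\in\R.
\end{gather*}
An application belonging to the stack can thus only be fired from the side of the focus. Every step from $K$ is a step from $\overline K$, and the converse holds if the stack is empty.

A sequence $K\to^nK'$ {\bf avoids} $S$ if $\fn(\overline{K'})\cap S=\emptyset$. Its {\bf score} at level $d$ is $n+1$ if $\theta\in\R$ and $\overline{K'}=[d]s$ with $d\notin\fn(s)$. Otherwise its score is $n$. Extending a sequence never lowers its score, and preserves avoidance.

If $K$ is strongly normalizing, let $\eta_d(K)(S)$ be the greatest score of a sequence from $K$ avoiding $S$, or $-\infty$ if there is none. Then $\eta_d(K)$ is a budget. Otherwise let $\eta_d(K)=\infty$, an element above all budgets and absorbing for all operations. For a term $u$, $\eta_d(u)$ is independent of $d$ and $\eta_d(u)(\emptyset)=\eta_\R(u)$. We write $\eta_d(E)$ for the sum of the $\eta_d(u)$ over the terms $u$ of the frames of $E$. Finally, $K$ is {\bf of level $d$} if all free names of $\overline K$ are at most $d$.

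Equations (2) and (3) below adapt the fundamental lemma of maximality~\cite{RSSX99,KV20a}. The case distinction in (1) is the one underlying standardization in~\cite{DN05b}.

\begin{lem}[Maximality]\label{l:max}
For states of level $d$:
\begin{align}
\eta_d\st{b,E,tu}&=\max\bigl(\eta_d\st{b,(\Box u)E,t},\ \eta_d\st{b,(t\Box)E,u}\bigr)\\
\eta_d\st{b,(\Box u)E,\lambda x.t}&=1+\eta_d\st{b,E,t\{x/u\}}+g\\
\eta_d\st{b,FE,\mu\al.c}&=1+\eta_d\st{b,E,\mu\al.c\rp{\al}{F}}+g\\
\eta_d\st{\ga,\eps,\mu\al.c}&=1+\eta_d(c\{\al/\ga\})\qquad\text{if }\rho\in\R\\
\eta_d\st{b,\eps,\mu\al.c}&=\cl^d_b(\eta_{d+1}(c)\setminus\al)\qquad\text{if $b=\bullet$ or $\rho\notin\R$}\\
\eta_d\st{b,E,x}&=\cl^d_b(\eta_d(E))\\
\eta_d\st{b,E,\lambda x.t}&=\cl^d_b(\eta_d(t)+\eta_d(E))\qquad\text{if $E$ does not begin with some $\Box u$.}
\end{align}
In \textup{(1)}, the second argument is omitted if $\mu'\notin\R$. In \textup{(2)}, $g=0$ if $x\in\fv(t)$, and $g=\eta_d(u)(\emptyset)$ otherwise. In \textup{(3)}, $g=0$ if $\al\in\fn(c)$, and otherwise $g=\eta_d(u)(\emptyset)$ for the term $u$ of $F$. In \textup{(5)}, the bound name $\al$ is chosen to be $d+1$.
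\end{lem}

\begin{proof}
Let $K$ be the state on the left. Score and avoidance only depend on the length of a sequence and on its final underlying object.

\smallskip\noindent\emph{Equation (1).}
Until it contracts the application at the root of the focus, a sequence from $K$ only reduces in $t$, $u$ and $E$. These steps are available from both states on the right. If the contraction occurs and uses $\beta$ or $\mu$, it is a principal step for the first of them. If it uses $\mu'$, it is a principal step for the second. After it the states coincide. Conversely, every sequence from either state on the right can be replayed from $K$, with the same underlying objects.

\smallskip\noindent\emph{Equations (2)--(4).}
Let $K_1$ be the principal reduct of $K$. For $\ge$, first reduce $u$ as long as desired if it is to be erased, and then take the principal step. For $\le$, assume the right-hand side is not $\infty$, and consider a finite sequence from $K$. Extending it if necessary, we may assume that it contains a principal step or a $\theta$-step at the root of the focus. Suppose the first such step is preceded by $i$ steps $u\to^*u'$, by $j$ steps in the body of the abstraction, and by $k$ steps $E\to^*E'$.

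For (2), that step is principal and yields $\st{b,E',t'\{x/u'\}}$, where $t\to^jt'$. If $x\in\fv(t)$, then by Lemma~\ref{l:stab}, $K_1$ reaches this state in at least $i+j+k$ steps, reducing the copies of $u$ first. If $x\notin\fv(t)$, then $K_1$ reaches it in $j+k$ steps, and $i\le g$. In both cases the rest of the sequence is unchanged. We obtain a sequence from $K_1$ with the same end, shorter by at most $1+g$.

For (3), the same argument applies if the step is principal. Otherwise it is a $\theta$-step
\[\st{b,F'E',\mu\al.[\al]s}\to\st{b,F'E',s},\qquad c\to^j[\al]s,\quad\al\notin\fn(s).\]
Then $\al\in\fn(c)$, so $K_1$ reaches $\st{b,E',\mu\al.[\al]F'[s]}$ in at least $i+j+k$ steps. One $\theta$-step gives $\st{b,E',F'[s]}$, from which the rest of the sequence can be replayed as in (1).

For (4), we have $i=k=0$ and $c\to^jc'$. The principal step yields $c'\{\al/\ga\}$. So does the $\theta$-step, for which $c'=[\al]s$ with $\al\notin\fn(s)$. We conclude since $K_1\to^jc'\{\al/\ga\}$.

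\smallskip\noindent\emph{Equations (5)--(7).}
Write $K=\st{b,E,s}$. No sequence from $K$ contains a principal step. The sequences from $K$ are therefore the interleavings of independent sequences from $s$ and from the terms of $E$. An interleaving avoids $S$ iff $b\notin S$ and all its components avoid $S$. It earns the extra point iff $\theta\in\R$, $b=d$, and all its components avoid $\{d\}$. Hence
\[\eta_d(K)=\cl^d_b(\eta_d(s)+\eta_d(E)).\]
Clearly $\eta_d(x)=0$ and $\eta_d(\lambda x.t)=\eta_d(t)$, which gives (6) and (7).

It remains to show that $\eta_d(\mu\al.c)=\eta_\al(c)\setminus\al$. A sequence from $\mu\al.c$ with no $\theta$-step at the root is a sequence from $c$, and the former avoids $S$ iff the latter avoids $S\setminus\{\al\}$. Any other sequence has the form
\[\mu\al.c\to^j\mu\al.[\al]s\to_\theta s\to^ms'.\]
It gives $c\to^{j+m}[\al]s'$, whose score at level $\al$ is $j+m+1$, with the same relation between the avoided sets. Conversely, a sequence from $c$ that earns the extra point gives a sequence from $\mu\al.c$ that can be extended by a $\theta$-step.
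\end{proof}

\subsection{Type-theoretic characterization, with exact bounds}
Exactly one equation of Lemma~\ref{l:max} applies to each state $K$ of level $d$. It has the form
\[\eta_d(K)=f\bigl(\eta_{d_1}(K_1),\dots,\eta_{d_m}(K_m)\bigr),\]
where $K_i$ is of level $d_i$, and where the $K_i$ include the erased term, if any. The function $f$ is monotone, and takes the value $\infty$ iff one of its arguments does.

Consider a family of sets of budgets $P_d(K)$, indexed by the levels $d$ and the states $K$ of level $d$. It {\bf obeys the equations} if
\begin{itemize}
\item in case (1), $P_d(K)=\bigcap_iP_d(K_i)$;
\item in cases (2)--(7), $p\in P_d(K)$ iff $p\ge f(p_1,\dots,p_m)$ for some $p_i\in P_{d_i}(K_i)$.
\end{itemize}
By Lemma~\ref{l:max}, the family $U_d(K)=\{p\mid p\ge\eta_d(K)\}$ obeys the equations.

\begin{lem}[Uniqueness]\label{l:unique}
At most one family obeys the equations.
\end{lem}

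\begin{proof}
Let $P$ and $P'$ be two such families. We show that $p\in P_d(K)$ implies $p\in P'_d(K)$, by lexicographic induction on $p(\emptyset)$, the size of $\overline K$, and the size of the focus. In case (1), the budget and the underlying object are unchanged, and the focus is smaller. In cases (2)--(4), $p_i(\emptyset)<p(\emptyset)$. In cases (5)--(7), $p_i(\emptyset)\le p(\emptyset)$ and $\overline{K_i}$ is smaller than $\overline K$. The i.h.\ thus applies to all the $K_i$.
\end{proof}

For $E=F_1\cdots F_k$, let $\sem E=\sem{F_1}\cdots\sem{F_k}$. Using the default assignments, define
\[T_d\st{b,E,t}=\{p\mid\pi(d,b,p)\in\sem t\text{ for some finite }\pi\subseteq\sem E\}.\]
For an object $o$, the set $T_d(o)$ consists of its budgets at level $d$. In particular $T_d(u)=B_d(\sem u)$ for a term $u$.

\begin{lem}\label{l:obey}
The family $T$ obeys the equations.
\end{lem}

\begin{proof}
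Let $\kappa=(d,b,p)$. We unfold $p\in T_d(K)$ in each case.

(1) The condition is that $\pi\kappa\in\sem t\cdot\sem u$ for some finite $\pi\subseteq\sem E$. This implies $p\in T_d(K_i)$ for each $i$, and the converse is immediate if $\mu'\notin\R$. If $\mu'\in\R$, suppose $J\To\pi_1\kappa\in\sem t$ and $I\co\pi_2\kappa\in\sem u$, with $J\subseteq\sem u$, $I\subseteq\sem t$ and $\pi_1,\pi_2\subseteq\sem E$. By Lemma~\ref{l:cont}(4), we may replace both $\pi_1$ and $\pi_2$ by their componentwise union $\pi$. Then $\pi\kappa\in\sem t\cdot\sem u$.

(2) Only rule $(\lambda)$ applies. It requires $p\ge1+q+g$, where $t$ has a type $\pi(d,b,q)$ under $x{:}I$, for some finite $\pi\subseteq\sem E$ and $I\subseteq\sem u$. By Lemma~\ref{l:cont}(2), quantifying over $I$ amounts to assigning $\sem u$ to $x$ and drawing the fee, if any, from $B_d(\sem u)=T_d(u)$. By Lemma~\ref{l:subst}(1), the condition on $q$ becomes $q\in T_d\st{b,E,t\{x/u\}}$.

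(3) Let $K_1=\st{b,E,\mu\al.c\rp{\al}{F}}$. The same rule, $(\mu)$ or $(\mu_\rho)$, applies to the foci of $K$ and $K_1$. Its premise has a level $d'$ and a label $\ga'$, and its bound has the form $|\pi|+h(q)+g$, where $d'$, $\ga'$ and $h$ only depend on $d$ and $b$. For each finite $\pi\subseteq\sem E$, Lemmas~\ref{l:subst}(3) and~\ref{l:cont}(2) show that the following are equivalent:
\begin{itemize}
\item $c\rp{\al}{F}$ has type $(d',q)$ under $\al{:}(\pi,\ga')$;
\item $c$ has type $(d',q)$ under $\al{:}(\varphi\pi,\ga')$, for some finite entry $\varphi\subseteq\sem F$.
\end{itemize}
The entry $\varphi$ adds $1$ to the length. Moreover, $\al$ is free in $c$ iff it is free in $c\rp{\al}{F}$. If it is not, then $\varphi$ is unconstrained by the premise, and adds $r(\emptyset)$ to the fee for an arbitrary $r\in T_d(u)$. This is the required equivalence.

(4) Rule $(\mu_\rho)$ applies with $\pi=\eps$ and $g=0$. It assigns $\D_0(\ga)$ to $\al$, so we conclude by Lemma~\ref{l:subst}(2).

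(5) Rule $(\mu)$ applies with $\pi=\eps$ and $g=0$. Since $\al=d+1$, its premise uses the default assignments, and says that $q\in T_{d+1}(c)$.

(6) and (7) As $\pi$ ranges over the finite stack types included in $\sem E$, the elements of $B_d(\pi)$ range over the sums $r_1+\dots+r_k$ with $r_i\in T_d(u_i)$, where $u_1,\dots,u_k$ are the terms of $E$. Now (6) follows from $\sem x=\Neu$, and (7) from rule $(\lambda_\bullet)$, the only applicable one.
\end{proof}

We can now state our main result.

\begin{thm}\label{t:main}
Let $\{\beta,\mu\}\subseteq\R\subseteq\{\beta,\mu,\mu',\rho,\theta\}$. Let $o$ be a $\lambda\mu$-object, and let $d$ be greater than all its free names. Then $o\in\mathcal{SN}(\R)$ iff $o$ has a budget at level $d$ in system $\ER$. In that case,
\[\eta_\R(o)=\min\{\,p(\emptyset)\mid o\text{ has budget $p$ at level $d$}\,\}.\]
\end{thm}

\begin{proof}
Lemmas~\ref{l:unique} and~\ref{l:obey} give $T_d(o)=U_d(o)$. This set is non-empty iff $o\in\mathcal{SN}(\R)$, and its least element is then $\eta_d(o)$. Since $d$ is free in no reduct of $o$, scores are lengths. Thus $\eta_d(o)(\emptyset)=\eta_\R(o)$.
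\end{proof}

\subsection{Discussion}
One might hope to obtain exact bounds by keeping the system $\Slm$ of~\cite{KV20a} and changing only its notion of size. Call a measure $w$ on $\Slm$-derivations {\bf local} if it is a sum of real numbers, one for each rule instance and one for the final judgment. Each number may depend on the rule and on the assignments and types involved, but not on the objects being typed. The size used in~\cite{KV20a} is local.

\begin{prop}\label{p:nogo}
Let $w$ be a local measure such that $w(\Phi)\ge\eta_{\{\beta,\mu\}}(o)$ whenever $\Phi$ types $o$ in $\Slm$. For every $n$, there is a $\beta\mu$-normal form all of whose derivations have measure at least $n$.
\end{prop}

\begin{proof}
Let $t_0=\lambda x.x$ and $t_{n+1}=\mu\al.[\al]t_n$. In $\Slm$, a derivation of $t_n$ is determined by the non-empty union type $\mathcal V$ used in its axiom. It gives $t_0$ the type $\mathcal U=\langle[\mathcal V]\To\mathcal V\rangle$, and then passes $n$ times from $\vdash t:\mathcal U$ to $\vdash[\al]t:\#\mid\al{:}\mathcal U$ and to $\vdash\mu\al.[\al]t:\mathcal U$. Its measure is therefore $a+nk$, where $a$ and $k$ only depend on $\mathcal V$. The case $n=0$ gives $a\ge0$.

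This derivation extends to one of $y{:}[\mathcal V]\vdash t_ny:\mathcal V$, whose measure is $a'+nk$ with $a'$ independent of $n$. Since $t_ny$ has a reduction of length $n+1$ for every $n$, we get $k\ge1$. Hence $a+nk\ge n$.
\end{proof}

\section{The $\lms$-Calculus}\label{s:small}

\subsection{Syntax and Operational Semantics}
The calculus $\lms$ of~\cite{KV20a} adds terms $t[x/u]$ and commands $c\er{\al}{\ga}{u}$ to the syntax. We call both constructions {\bf operators}. The {\bf body} of the operator is $t$ or $c$, in which it binds $x$ or $\al$, and its {\bf content} is $u$. The {\bf target} $\ga$ counts as a free occurrence. We write $e(o)$ for the number of operators in $o$, and $|o|_x$, $|o|_\al$ for numbers of free occurrences.

Let $L$ range over lists $\Box[x_1/u_1]\dots[x_k/u_k]$, and $C$ over contexts of the appropriate sort. Reduction is the contextual closure of the following rules, where no capture is allowed:
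\[
\begin{array}{rcll}
L[\lambda x.t]\,u&\mapsto_{\mathtt B}&L[t[x/u]]\\
L[\mu\al.c]\,u&\mapsto_{\mathtt M}&L[\mu\ga.c\er{\al}{\ga}{u}]&\ga\text{ fresh}\\
C[x][x/u]&\mapsto_{\mathtt c}&C[u][x/u]&|C[x]|_x>1\\
C[x][x/u]&\mapsto_{\mathtt d}&C[u]&|C[x]|_x=1\\
C[[\al]t]\er{\al}{\ga}{u}&\mapsto_{\mathtt c}&C[[\ga]tu]\er{\al}{\ga}{u}&|C[[\al]t]|_\al>1\\
C[[\al]t]\er{\al}{\ga}{u}&\mapsto_{\mathtt d}&C[[\ga]tu]&|C[[\al]t]|_\al=1\\
t[x/u]&\mapsto_{\mathtt w}&t&x\notin\fv(t)\\
c\er{\al}{\ga}{u}&\mapsto_{\mathtt w}&c&\al\notin\fn(c)
\end{array}
\]
The $\mathtt w$-steps are {\bf erasing}. We write $\to_{\mathtt{ne}}$ for the other steps.

A {\bf site} of $o$ is an occurrence of an application $L[\lambda x.t]u$ or $L[\mu\al.c]u$, of a variable bound by an operator, or of a command $[\al]t$ with $\al$ bound by an operator. Sites correspond to non-erasing steps. The {\bf contractum} of such a step is the sub-object that takes the place of its site. We order occurrences by putting a node before its descendants, a function before its argument, and a body before its content. The {\bf leftmost step} is the one at the first site.

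\subsection{Typing System}
The types of system $\Es$ are $\sigma::=n\mid I\To\sigma$ with $n\in\mathbb N$, and its command types are numbers. Stack types only use $\To$, and $\D$ maps names to stack types. We put $(\pi n)+k=\pi(n+k)$, and extend this shift elementwise to sets, with $X+\infty=\emptyset$. We write $\min X$ for the least number in $X$, or $\infty$ if there is none. The set $\Neu$ now consists of the types $I_1\To\dots\To I_k\To n$ with $n\ge\sum_i\min I_i$. The default assignments are $\G_0(x)=\Neu$ and $\D_0(\al)=\eps$.

A name $\al$ is {\bf idle} in $o$ if $\al\notin\fn(o)$ or, inductively, if $\al$ occurs free in $o$ as the target of a subcommand $c\er{\delta}{\al}{u}$ with $\delta$ idle in $c$. Intuitively, an operator binding an idle name survives all non-erasing steps, so its erasure must be paid for.

The rules appear in Figure~\ref{f:Es}. Their fees, which must be finite, are as follows:
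\begin{itemize}
\item In $(\lambda)$ and $(\mathtt s)$, $g=1+\min I$ if $x\notin\fv(t)$.
\item In $(\mathtt r)$, $g=1+\min I$ if $\al$ is idle in $c$.
\item In $(\mu)$, $g=\sum_i(1+\min I_i)$ if $\al$ is idle in $c$, where the $I_i$ are the sets of $\pi$.
\item In all other cases, $g=0$.
\end{itemize}

\begin{figure}[ht]
\small
\begin{gather*}
\rul{\mathtt{ax}}{\pi n\in\G(x)\quad\pi\subseteq\pi'\quad n\le n'}{\G\vdash x:\pi'n'\mid\D}\qquad
\rul{@}{\G\vdash t:I\To\sigma\mid\D\quad\G\Vdash u:I\mid\D}{\G\vdash tu:\sigma\mid\D}\\[2ex]
\rul{\lambda}{\G,x{:}(I+1)\vdash t:\sigma\mid\D}{\G\vdash\lambda x.t:I\To(\sigma+1+g)\mid\D}\qquad
\rul{\lambda_\bullet}{\G,x{:}\Neu\vdash t:n\mid\D}{\G\vdash\lambda x.t:n\mid\D}\\[2ex]
\rul{\#}{\G\vdash t:\pi n\mid\D\quad\pi\subseteq\D(\al)}{\G\vdash[\al]t:n+|\pi|\mid\D}\qquad
\rul{\mu}{\G\vdash c:n\mid\D,\al{:}\pi}{\G\vdash\mu\al.c:\pi(n+|\pi|+g)\mid\D}\\[2ex]
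\rul{\mathtt s}{\G,x{:}(I+1)\vdash t:\sigma\mid\D\quad\G\Vdash u:I\mid\D}{\G\vdash t[x/u]:\sigma+g\mid\D}\qquad
\rul{\mathtt r}{\G\vdash c:n\mid\D,\al{:}(I\To)\D(\ga)\quad\G\Vdash u:I\mid\D}{\G\vdash c\er{\al}{\ga}{u}:n+g\mid\D}
\end{gather*}
\caption{System $\Es$}\label{f:Es}
\end{figure}

From now on, $\sem o$ refers to $\Es$, and $\tau(o)=\min\sem o_{\G_0;\D_0}$.

\section{Typing Properties of $\lms$}\label{s:small-properties}

Items (1), (2) and (4) of Lemma~\ref{l:cont} hold for $\Es$ by the same inductions. Moreover $\sem o+1\subseteq\sem o$, by induction on derivations. Consequently,
\[
\sem{t[x/u]}_{\G;\D}=\sem t_{\G,x:(\sem u+1);\D}+g,\qquad
\sem{c\er{\al}{\ga}{u}}_{\G;\D}=\sem c_{\G;\D,\al:(\sem u\To)\D(\ga)}+g,\tag{$*$}
\]
where $g=1+\min\sem u$ if a fee is due, and $g=0$ otherwise.

We represent one unit of cost by a {\bf tick}: let $\checkmark t=t[z/\lambda y.y]$ with $z$ fresh, and $\checkmark([\ga]t)=[\ga]\checkmark t$. Since $\lambda y.y$ has type $0$, we have $\sem{\checkmark o}=\sem o+1$ in both cases.

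\begin{lem}[Weighted Subject Reduction and Expansion]\label{l:tick}
Let $o\to_{\mathtt{ne}}o'$, and let $o''$ be $o'$ with a tick on the contractum. Then $\sem o=\sem{o''}$ under all assignments.
\end{lem}

\begin{proof}
The two sides of each non-erasing rule have the same free variables, free names and idle names. For idle names, note that copying or moving a content does not affect the idleness of any bound name, and that the name eliminated by a $\mathtt d$-step is not idle. Ticks affect none of these data. The surrounding context therefore has the same fee conditions on both sides, and it suffices to treat steps at the root.

\emph{Rules $\mathtt B$ and $\mathtt M$.} Comparing $(\lambda)$ followed by $(@)$ with $(\mathtt s)$ gives $\sem{(\lambda x.t)u}=\sem{t[x/u]}+1$. The types of $(\mu\al.c)u$ are the $\pi(n+1+|\pi|+g)$, where $c$ has type $n$ under $\al{:}(I\To)\pi$, $I\subseteq\sem u$, and $g$ is the fee for $(I\To)\pi$. The fresh name $\ga$ is idle in $c\er{\al}{\ga}{u}$ iff $\al$ is idle in $c$. Hence $(\mathtt r)$ followed by $(\mu)$ charges the same total fee, and
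\[\sem{(\mu\al.c)u}=\sem{\mu\ga.c\er{\al}{\ga}{u}}+1.\]
A non-empty $L$ is handled by induction, since $\sem{s[y/v]\,u}=\sem{(su)[y/v]}$ for $y\notin\fv(u)$, and since $(\mathtt s)$ commutes with shifts.

\emph{Rules $\mathtt c$ and $\mathtt d$.} We use $(*)$. When $x$ is assigned $\sem u+1$, we have $\sem x=\sem{\checkmark u}$. When $\al$ is assigned $(\sem u\To)\D(\ga)$, both $\sem{[\al]t}$ and $\sem{[\ga]\checkmark(tu)}$ are equal to
\[\{n+1+|\pi|\ :\ I\To\pi n\in\sem t,\ I\subseteq\sem u,\ \pi\subseteq\D(\ga)\}.\]
These equalities persist under the binders of $C$, whose fee conditions are unchanged. So they extend to $C$ by induction. In a $\mathtt c$-step, the operator has the same fee on both sides. In a $\mathtt d$-step its fee is $0$, and its bound symbol no longer occurs on the right.
\end{proof}

\begin{lem}[Inert Sub-objects]\label{l:inert}
Let $s$ be an occurrence of a sub-object of $o$ that contains no site of $o$.
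\begin{enumerate}
\item If $s$ is the body of an operator with content $u$, then the set of types of that operator is $\sem s+1+\min\sem u$.
\item If $s$ is the function of an application $su$ that is not a site, and $\G$ assigns $\Neu$ to the variables not bound by operators of $o$, then $\sem{su}=\Neu+\min\sem s+\min\sem u$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A variable bound by an operator does not occur in $s$. A name bound by an operator occurs in $s$ only as a target, so it is idle, by induction on $s$. Its stack type is only passed by $(\mathtt r)$ to other such names, and is never read by $(\#)$. Thus the fee is due, and the assignment of the bound symbol is irrelevant. We conclude by $(*)$.

(2) Descend from $s$ through functions and bodies. Meeting an abstraction would exhibit a site, either in $s$ or at $su$. We thus reach a variable $y$ that is not bound by an operator. We show, going back up, that each term on this path has a set of types $\Neu+k$ with $k\le\infty$, whenever $\G(y)=\Neu$. This holds for $y$, and is preserved by operators, by $(*)$. By the definition of $\Neu$, application to a term $v$ turns $\Neu+k$ into $\Neu+k+\min\sem v$. The claim follows, as $\min(\Neu+k)=k$.
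\end{proof}

\begin{lem}[Exact Descent]\label{l:descent}\leavevmode
\begin{enumerate}
\item If $o$ has no site, then $\tau(o)=e(o)$, and $o$ has an erasing sequence of length $e(o)$.
\item If $o\to_{\mathtt{ne}}o'$ is the leftmost step, then $\tau(o)=1+\tau(o')$ in $\mathbb N\cup\{\infty\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on $o$. The prefixes $\lambda x$, $\mu\al$ and $[\al]$ do not change $\tau$. By Lemma~\ref{l:inert}, $\tau$ is additive on applications, and an operator adds $1$ to the values of its body and content. Moreover, an operator containing no other operator is erasable, and erasing it creates no site.

(2) By Lemma~\ref{l:tick}, it suffices to show that $\tau(o'')=1+\tau(o')$. The path from the root of $o'$ to the contractum is the path to the first site of $o$, except that one operator, crossed through its body, may have disappeared. No site of $o$ lies above that site or to the left of the path. Therefore:
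\begin{itemize}
\item[(a)] no abstraction $a$ whose body the path enters occurs in the form $L[a]u$;
\item[(b)] no command $[\al]t$ whose term the path enters has $\al$ bound by an operator;
\item[(c)] Lemma~\ref{l:inert} applies wherever the path enters an argument or a content.
\end{itemize}
Let $s'$ be a sub-object of $o'$ on the path, and $s''$ its counterpart in $o''$. Take any assignments that are the default ones on all symbols not bound by operators. We claim that $\sem{s''}=\sem{s'}+1$, except that when $s'=L[a]$ with $a$ as in (a), we only claim this for the types that are numbers.

We argue upwards from the contractum, where the claim holds. The numeric types of an abstraction are those of its body, with the default assignment for the bound symbol. By (b), the types of $[\al]t$ are the numeric types of $t$. If the path enters the body of an operator, we use $(*)$. If it enters a function, then by (a) all the types of that function are shifted, and hence so are those of the application. If it enters an argument or a content $u$, then $\min\sem u$ increases by $1$, and (c) shifts all types by $1$. At the root, we obtain $\tau(o'')=1+\tau(o')$.
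\end{proof}

\begin{lem}\label{l:decrease}
We have $e(o)\le\tau(o)$. If $o\to_{\mathtt{ne}}o'$, then $\tau(o)\ge1+\tau(o')$.
\end{lem}

\begin{proof}
A non-erasing step lowers $e$ by at most $1$. The first claim thus follows from Lemma~\ref{l:descent}, by induction on $\tau(o)$ when it is finite.

For the second, by Lemma~\ref{l:tick} it suffices to prove that $\tau(o^+)\ge\tau(o)+k$ whenever $o^+$ is obtained by inserting $k$ ticks in an object $o$. We may assume $\tau(o^+)$ finite, and use induction on it. Ticks neither create nor hide sites, because $\mathtt B$ and $\mathtt M$ act through lists. If there is no site, then $\tau(o^+)=e(o)+k=\tau(o)+k$. Otherwise the leftmost steps $o\to o_1$ and $o^+\to o_1^+$ use corresponding sites, and $o_1^+$ is $o_1$ with at least $k$ ticks inserted. We conclude by Lemma~\ref{l:descent}(2) and the i.h.
\end{proof}

\section{Strongly Normalizing $\lms$-Objects}\label{s:small-sn}

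Erasing steps are handled by postponement, as in~\cite[Section~9]{KV20a}. We need the fact that postponement does not shorten sequences.

\begin{lem}[Postponement]\label{l:post}
If $o\to^no'$, then $o\to_{\mathtt{ne}}^k\to_{\mathtt w}^mo'$ with $k+m\ge n$.
\end{lem}

\begin{proof}
Suppose $o\to_{\mathtt w}o_1\to_{\mathtt{ne}}o_2$. Erasure creates no site, so the site used in $o_1$ is already a site of $o$. Contract it first. The erased operator then has one or two copies, which are still erasable. Erasing them gives $o_2$, unless the step from $o_1$ is a $\mathtt d$-step while the step from $o$ is a $\mathtt c$-step. In that case, the other occurrences of the bound symbol have just been erased, and one more $\mathtt w$-step gives $o_2$.

Thus $\to_{\mathtt w}\to_{\mathtt{ne}}$ is included in $\to_{\mathtt{ne}}\to_{\mathtt w}^+$. By induction on $j$, a non-erasing step can be moved before $j$ erasing steps, leaving at least $j$ erasing steps after it. We conclude by induction on the number of non-erasing steps.
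\end{proof}

\begin{thm}\label{t:small}
Let $o$ be a $\lms$-object. Then $o\in\mathcal{SN}(\lms)$ iff $\G_0\vdash o:n\mid\D_0$ is derivable in $\Es$ for some number $n$. The least such $n$ is $\eta_{\lms}(o)$.
\end{thm}

\begin{proof}
We show that $\eta_{\lms}(o)=\tau(o)$ in $\mathbb N\cup\{\infty\}$. Given a sequence of length $n$ from $o$, Lemma~\ref{l:post} gives $o\to_{\mathtt{ne}}^ko_1\to_{\mathtt w}^mo'$ with $k+m\ge n$. Each erasing step removes at least one operator. By Lemma~\ref{l:decrease},
\[n\le k+e(o_1)\le k+\tau(o_1)\le\tau(o).\]
Conversely, let $o\in\mathcal{SN}(\lms)$. Some number $k$ of leftmost steps lead to an object $o_1$ with no site. By Lemma~\ref{l:descent}, $\tau(o)=k+e(o_1)$, and this is the length of a reduction sequence from $o$.
\end{proof}

\section{Conclusion}

Both characterizations of strong normalization in~\cite{KV20a} have exact counterparts:
\begin{itemize}
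\item System $\ER$ determines the longest reduction of a $\lambda\mu$-object, for $\beta$ and $\mu$ with any choice among $\mu'$, $\rho$ and $\theta$. Confluence is not required.
\item System $\Es$ determines the longest reduction of a $\lms$-object, all steps included.
\end{itemize}
We have not treated the extensional rule $\eta$, nor the liberal syntax in which commands are terms. It would also be interesting to estimate the budgets of simply typed terms from their size and types, since Theorem~\ref{t:main} would then give explicit bounds for symmetric proof normalization.

\end{document}
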